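\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vp}{\varepsilon}
\newcommand{\In}{\operatorname{In}}

\title[Large spaces with very few operators]{How large can a Banach space be if all its subspaces have very few operators?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, over the real and over the complex field, a Banach space of density continuum such that every bounded operator from a closed subspace into the space is a multiple of the inclusion plus a compact operator. No space of larger density has this property. In addition, every infinite dimensional subspace of our space has a non-separable dual. In particular, none of them is reflexive.
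\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Let $Y$ be a subspace of a Banach space $X$, and let $\In:Y\to X$ be the inclusion. We call an operator $T:Y\to X$ {\em trivial} if $T-\lambda\In$ is compact for some scalar $\lambda$. In \cite{S} Schlumprecht looked for conditions which force other operators to exist, guided by the following question.

\begin{enumerate}
\item[(A)] Does every infinite dimensional Banach space $X$ admit a non-trivial operator from one of its subspaces into $X$?
\end{enumerate}

A counterexample has to be {\em hereditarily indecomposable} (HI): none of its subspaces is the topological direct sum of two infinite dimensional subspaces. This is far from sufficient. Gowers \cite{G2} found a non-trivial operator on a subspace of the first HI space, that of Gowers and Maurey \cite{GM}. General criteria which produce such operators from spreading models were given in \cite{S} and \cite{AOST}. On the space of Argyros and Haydon \cite{AH} all operators are trivial, but again there is a non-trivial one on a subspace \cite[Proposition 9.1]{AH}. Very recently Wang and Zhu \cite{WZ} answered (A) in the negative. Their example is a real reflexive space with a basis.

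One is thus led to ask which hypotheses on $X$ restore a positive answer. The two most natural ones are that $X$ be large, and that $X$ be far from reflexive.

\begin{enumerate}
\item[(B)] Is the answer to (A) positive for non-separable spaces? Which densities force a non-trivial operator to exist?
\item[(C)] Must a counterexample to (A) have an infinite dimensional reflexive subspace, or at least one with a separable dual?
\end{enumerate}

Here is the earlier work closest to these questions. An HI space has density at most $\fc=2^{\aleph_0}$ (\cite{PY}, \cite{AT}), and a reflexive HI space is separable \cite{Li}. Non-separable HI spaces were constructed by Argyros and Tolias \cite{AT}. Gowers \cite{G1} constructed a space not containing $\ell_1$ in which every infinite dimensional subspace has a non-separable dual. Argyros, Arvanitakis and Tolias \cite{AAT} obtained a non-separable HI space without reflexive subspaces on which every operator is a scalar plus a {\em weakly} compact operator. Argyros and Motakis \cite{AM3} constructed a space with separable dual and without reflexive subspaces, for which the operators defined on the {\em whole} space are trivial.

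Our main result settles (B) and (C) with one example.

\begin{thm}\label{T:main}
Over $\R$, as well as over $\C$, there is a Banach space $\X$ with the following properties.
\begin{enumerate}
\item[a)] The density of $\X$ is $\fc$.
\item[b)] For every subspace $Y$ of $\X$ and every operator $T:Y\to\X$ there is a scalar $\lambda$ such that $T-\lambda\In$ is compact.
\item[c)] $\X$ does not contain $\ell_1$, and every infinite dimensional subspace of $\X$ has a non-separable dual.
\end{enumerate}
\end{thm}

Together with the known bound on the density of HI spaces, this gives the exact threshold.

\begin{cor}\label{C:density}
Let $\kappa$ be an infinite cardinal. The answer to {\rm (A)} is positive for all Banach spaces of density $\kappa$ if and only if $\kappa>\fc$.
\end{cor}

\begin{cor}\label{C:more}
The space $\X$ also has the following properties.
\begin{enumerate}
\item[a)] There are $2^{\fc}$ subspaces of $\X$, each of density $\fc$, such that every operator from one of them into another is compact.
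\item[b)] Every infinite dimensional subspace of $\X$ has an equivalent norm which is nowhere Fr\'echet differentiable.
\item[c)] In the complex case, every non-scalar operator on every subspace of $\X$ has a non-trivial hyperinvariant subspace.
\end{enumerate}
\end{cor}

\begin{rem}
The introduction of \cite{S} suggests spaces with only trivial operators as candidates for spaces on which every Lipschitz map has a point of differentiability. Part (b) shows that a lack of operators, even on all subspaces, does not by itself give a point of Fr\'echet differentiability. The conclusion of (c) was obtained in \cite{AM2} for the block subspaces of a space without reflexive subspaces.
\end{rem}

Let us describe the proof. Schlumprecht's criterion \cite[Theorem 1.1]{S} produces a non-trivial operator as soon as the spreading model of one weakly null sequence is much larger than that of another. We therefore arrange that there are numbers $n_j$ and $L_j$ with the following property. For {\em every} seminormalized weakly null sequence in $\X$, sums of $n_j$ suitably spread out terms have norm of order $L_j$, and such sums are normed by functionals of weight $j$. This gives access to every weight, starting from any weakly null sequence. A coding argument then shows that a non-trivial operator would map some weakly null sequence to a sequence which is not weakly null.

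Non-separability deprives us of a basis, and hence of block sequences. The space $\X$ is a completion of the finitely supported measures on the Cantor set. In place of successive supports we use a numbering of the countably many functionals which define the norm.

Several ingredients have a history. The coding goes back to \cite{MR} and \cite{GM}, and $\ell_2$-sums over segments of a tree go back to \cite{J} and \cite{G1}. The use of disjoint pieces of the Cantor set is modelled on the James function space \cite{LS}. The growth condition in Definition \ref{D:functionals} is a form of saturation under constraints (\cite{OS}, \cite{AM1}). Lemma \ref{L:segments} is a selection principle of the type found in \cite{H} and \cite{AI}, and our exact vectors play the role of the exact pairs in \cite{AH}. As in \cite{WZ}, it is essential that a seminormalized weakly null sequence cannot hide from all functionals which lie far out. The nearly orthogonal subsets of Hilbert space on which \cite{WZ} relies are not used here.

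The space is defined in Section \ref{S:2}. Section \ref{S:3} contains the selection of subsequences, Section \ref{S:4} the upper estimates and Section \ref{S:5} the lower estimates. Theorem \ref{T:main} and its corollaries are proved in Section \ref{S:6}. The proof of Theorem \ref{T:main} is self-contained.

We use the following conventions. Subspaces are closed, operators are linear and bounded, and $B_X$ is the unit ball of $X$. A scalar is {\em rational} if it lies in $\Q$, or in $\Q+i\Q$ in the complex case. We write $\Delta=\{0,1\}^{\N}$. A {\em cylinder of depth} $r\ge0$ is the set of all points of $\Delta$ with prescribed first $r$ coordinates. A {\em cell} is a non-empty set $I\setminus J$, where $I$ is a cylinder and $J\subset I$ is a cylinder or empty. We identify a cell with its indicator function. Finally, $V$ is the linear span of the Dirac measures $\delta_\beta$, $\beta\in\Delta$. For $x\in V$ and a function $f$ on $\Delta$ we put $f(x)=\int f\,dx$.

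\section{The space $\X$ and its seminorms}\label{S:2}

Put $\eta_j=2^{-j-1}$, so that $\sum_{j\ge1}\eta_j=1/2$, and put $n_0=G_0=1$. For $j=1,2,\ldots$ choose first $\alpha_j\in(0,1/2)$ and then an integer $n_j>n_{j-1}$ such that
\begin{equation}\label{E:par}
n_{j-1}^{\alpha_j}\le2\quad\text{and}\quad G_j:=\eta_jn_j^{\alpha_j}\ge2^jG_{j-1}.
\end{equation}
Define
\begin{equation}\label{E:theta}
\theta_j(d)=\eta_jd^{\alpha_j-1/2}\quad(d\in\N),\qquad L_j=n_j\theta_j(n_j)=G_j\sqrt{n_j}.
\end{equation}
Note that $\theta_j(d)\le\eta_j$, that $\theta_j(d)$ decreases with $d$, and that $d\theta_j(d)$ increases with $d$.

The functionals defined below are regarded as formal expressions, which record how they were built, including all weights. These expressions, and finite sequences of them, are finite strings over a countable alphabet consisting of the rational scalars, the cells and some punctuation marks. We fix an injection $h$ from the set of all strings into $\N$ such that
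\begin{enumerate}
\item[--] $h(f)>h(g)$ if $g$ is a proper substring of $f$, and
\item[--] $h(f)>j$ if $j\in\N$ is a letter of $f$.
\end{enumerate}
A G\"odel numbering by products of prime powers will do. We write finite sequences in such a way that their members are proper substrings.

\begin{defn}\label{D:functionals}
Weighted functionals, special sequences, segments and bundles are generated by the following rules.
\begin{enumerate}
\item[a)] A {\em weighted functional} of weight $w(f)=j\in\N$ is an expression
$$f=\theta_j(d)(g_1+\cdots+g_d),\qquad 1\le d\le n_j,$$
of one of two types. In {\em type I} the $g_k$ are pairwise disjoint cells. In {\em type II} they are bundles with
$$j<w(g_1)\quad\text{and}\quad h(g_k)<w(g_{k+1})\text{ for }k<d.$$
\item[b)] A non-empty finite sequence $(f_1,\ldots,f_b)$ of weighted functionals is {\em special} if
$$w(f_{k+1})=h\bigl((f_1,\ldots,f_k)\bigr)\quad\text{for }1\le k<b.$$
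The weight of $f_1$ is arbitrary. For $1\le a\le b$ the sum $s=f_a+\cdots+f_b$ is then called a {\em segment}. Its {\em terms} are $f_a,\ldots,f_b$, and its {\em weights} are their weights.
\item[c)] A finite family $(s_k)$ of segments is {\em separated} if no two of them have a weight in common. In that case, if the $c_k$ are rational and $\sum|c_k|^2\le1$, we call $g=\sum c_ks_k$ a {\em bundle}. We let $w(g)$ be the least weight of any of the $s_k$.
\end{enumerate}
A {\em branch} is an infinite sequence all of whose finite initial parts are special.
\end{defn}

Along a special sequence we have $w(f_k)<h(f_k)<w(f_{k+1})$. Every weighted functional is a segment, and so is any sum of consecutive terms of a segment. The weights of the segments of a bundle $g$ lie in the interval $[w(g),h(g)]$. For the bundles $g_1,\ldots,g_d$ in a functional of type II these intervals are successive. Hence, by induction, weighted functionals $f$ and bundles $g$ satisfy
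\begin{equation}\label{E:sup}
\sup_\Delta|f|\le\eta_{w(f)}\quad\text{and}\quad\sup_\Delta|g|\le\sum_{j=w(g)}^{h(g)}\eta_j.
\end{equation}

\begin{defn}\label{D:norm}
For $x\in V$, $j\ge1$ and $N\ge0$ put
\begin{align*}
\|x\|_0&=\sup\{|x(A)|:A\text{ is a cell}\},\\
\|x\|_j&=\sup\{|f(x)|:f\text{ is a weighted functional and }w(f)=j\},\\
\|x\|_{>N}&=\sup\{|g(x)|:g\text{ is a bundle and }w(g)>N\}.
\end{align*}
The space $\X$ is the completion of $V$ under the norm
$$\|x\|=\max\{\|x\|_0,\|x\|_{>0}\}.$$
\end{defn}

By (\ref{E:sup}) this norm is at most the total variation. Cells, weighted functionals, segments and bundles extend to elements of $B_{\X^*}$, and the above formulas remain valid on $\X$. We also put
$$\pi_N(x)=\sum_{h(g)\le N}|g(x)|,$$
where $g$ runs through the cells, weighted functionals and bundles. This is a finite sum.

\begin{pro}\label{P:basic}
Let $x\in\X$ and $0\le M<N$.
\begin{enumerate}
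\item[a)] $\|x\|_{>M}$ is the supremum of $(\sum_k|s_k(x)|^2)^{1/2}$ over all separated families whose weights exceed $M$. In particular $\sum_{j\ge1}\|x\|_j^2\le\|x\|^2$.
\item[b)] $\|x\|_{>n}\to0$ as $n\to\infty$, and $x(A_n)\to0$ for pairwise disjoint cells $A_n$. For $\beta\in\Delta$ the numbers $x(I)$ have a limit $x(\{\beta\})$ as the cylinder $I\ni\beta$ shrinks to $\beta$. The function $\beta\mapsto x(\{\beta\})$ lies in $c_0(\Delta)$.
\item[c)] $\|x\|\le\|x\|_0+\sum_{j=1}^N\|x\|_j+\|x\|_{>N}$.
\item[d)] If the largest weight of a segment $s$ is $\ell\le N$, then
$$|s(x)|\le\pi_N(x)+\|x\|_\ell.$$
If $(s_k)$ is a separated family with all weights in $(M,N]$, then
$$\Bigl(\sum_k|s_k(x)|^2\Bigr)^{1/2}\le\pi_N(x)+\Bigl(\sum_{M<\ell\le N}\|x\|_\ell^2\Bigr)^{1/2}.$$
\item[e)] Let $f=\theta_j(d)\sum_{k=1}^dg_k$ be a weighted functional. For $E\subset\{1,\ldots,d\}$,
$$\theta_j(d)\Bigl|\sum_{k\in E}g_k(x)\Bigr|\le\Bigl(\frac{\#E}{d}\Bigr)^{1/2-\alpha_j}\|x\|_j.$$
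\item[f)] If this $f$ is of type II, then $\sum_{w(g_k)\le N}|g_k(x)|\le\pi_N(x)+\|x\|_{>j}$.
\end{enumerate}
\end{pro}

\begin{proof}
Part (a) is clear from the definition of a bundle. Part (b) holds on $V$, by (\ref{E:sup}) and because supports are finite, and it extends to $\X$ by density. For (c), remove from a bundle the terms of weight at most $N$. There is at most one of each weight.

In (d), every term $f$ of a segment other than the last one satisfies $h(f)\le N$, since $h(f)$ is smaller than the next weight. In a separated family all these terms are different, and the last terms have different weights. This gives both estimates.

For (e), note that $\theta_j(\#E)\sum_{k\in E}g_k$ is a weighted functional of weight $j$ if $E\ne\emptyset$. In (f), the last bundle in the sum has $w(g_k)>j$, and all earlier ones have $h(g_k)\le N$.
\end{proof}

By (a) and (b), each branch $B=(f_k)$ defines an element of $B_{\X^*}$ through the convergent series $B(x)=\sum_kf_k(x)$.

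\section{Null sequences and the selection of subsequences}\label{S:3}

\begin{defn}\label{D:null}
A bounded sequence $(x_n)$ in $\X$ is {\em null} if $\pi_N(x_n)\to0$ for every $N$, $x_n(\{\beta\})\to0$ for every $\beta\in\Delta$, and $B(x_n)\to0$ for every branch $B$.
\end{defn}

Weakly null sequences are null. The converse will be proved in Corollary \ref{C:weak}.

For a special sequence $\tau$ of length $r$ let $\|x\|_\tau$ be the supremum of $|(f_a+\cdots+f_b)(x)|$, where $(f_1,\ldots,f_b)$ is a special sequence extending $\tau$ and $r<a\le b$. Every weight of such a segment has the form $h(\tau')$, with $\tau'$ equal to or extending $\tau$. Since $h$ is injective, Proposition \ref{P:basic}(a) yields
\begin{equation}\label{E:anti}
\sum_i\|x\|_{\tau_i}^2\le\|x\|^2\quad\text{if no $\tau_i$ is an initial part of another.}
\end{equation}

\begin{lem}\label{L:tree}
Let $(x_n)$ be bounded, and assume that $a(\tau)=\lim_n\|x_n\|_\tau$ exists for every special sequence $\tau$. For each $\delta>0$ there is a finite set $\cB$ of branches such that all but finitely many $\tau$ with $a(\tau)>\delta$ are initial parts of members of $\cB$.
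\end{lem}

\begin{proof}
The set $\{\tau:a(\tau)>\delta\}$ contains the non-empty initial parts of its elements. By (\ref{E:anti}) its antichains have bounded size. Given $r$ different maximal chains in it, pick from each an element belonging to none of the others. This gives an antichain of size $r$. So there are only finitely many maximal chains. Each of them is finite or consists of the initial parts of a branch.
\end{proof}

\begin{lem}\label{L:diff}
Every bounded sequence in $\X$ has a subsequence $(x_n)$ for which $(x_{2n}-x_{2n-1})$ is null.
\end{lem}

\begin{proof}
There are countably many expressions, and only countably many $\beta$ with $x_n(\{\beta\})\ne0$ for some $n$. So we may assume that $g(x_n)$ converges for every cell, weighted functional and bundle $g$, that $x_n(\{\beta\})$ converges for every $\beta$, and that all limits $a(\tau)$ exist.

By Lemma \ref{L:tree} only countably many branches $B$ have the property that $a(\tau)$ is bounded away from $0$ on the initial parts $\tau$ of $B$. Passing to a further subsequence, we make $B(x_n)$ converge for these. If $B=(f_k)$ is any other branch, then
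$$\Bigl|B(x_n)-\sum_{k\le r}f_k(x_n)\Bigr|\le\|x_n\|_{(f_1,\ldots,f_r)}$$
for all $r$, which shows that $(B(x_n))$ is a Cauchy sequence as well.
\end{proof}

The next two lemmas say that a cell, or a segment with large weights, acts on only a few terms of a suitable subsequence.

\begin{lem}\label{L:cells}
Let $\vp>0$. Every null sequence has a subsequence $(x_i)$ such that, for each cell $A$, the inequality $|x_i(A)|>\vp$ holds for at most four indices $i$.
\end{lem}

\begin{proof}
Put $\delta=\vp/6$, $F_0=\emptyset$ and $D_0=-1$. Given a finite set $F_{i-1}\subset\Delta$ and an integer $D_{i-1}$, choose the next term $x_i$ so that $|x_i(I)|<\delta$ for all cylinders $I$ of depth at most $D_{i-1}$, and $|x_i(\{\beta\})|<\delta$ for all $\beta\in F_{i-1}$. Take $x_i'\in V$ with $\|x_i-x_i'\|<\delta$, and let $F_i$ be the union of $F_{i-1}$ and the support of $x_i'$. Choose $D_i>D_{i-1}$ so that a cylinder of depth greater than $D_i$ contains at most one point of $F_i$.

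Let $I$ be a cylinder whose depth lies in $(D_{l-1},D_l]$. For $i>l$ we have $|x_i(I)|<\delta$. If $I$ misses $F_{l-1}$, then $x_i'(I)=0$ for all $i<l$. Otherwise $I\cap F_{l-1}=\{\beta\}$ for some $\beta$. Let $p$ be the least index with $\beta\in F_p$. Then $x_i'(I)=0$ for $i<p$, and $|x_i'(I)|=|x_i'(\{\beta\})|<2\delta$ for $p<i<l$.

So $|x_i(I)|<3\delta=\vp/2$ with at most two exceptions. A cell is a cylinder or a difference of two nested cylinders, and the lemma follows.
\end{proof}

\begin{lem}\label{L:segments}
Let $\vp>0$. For every null sequence there are $N\in\N$ and a subsequence $(x_i)$ such that, for each segment $s$ whose weights exceed $N$, the inequality $|s(x_i)|>\vp$ holds for at most three indices $i$.
\end{lem}

\begin{proof}
Put $\delta=\vp/8$. We may assume that all limits $a(\tau)$ and $t_\ell=\lim_n\|x_n\|_\ell$ exist. By Proposition \ref{P:basic}(a), $\sum t_\ell^2<\infty$. Let $\cB$ be given by Lemma \ref{L:tree}. Choose $N$ so that $t_\ell<\delta$ for $\ell>N$, and so that every $\tau$ with $a(\tau)>\delta$ and $h(\tau)>N$ is an initial part of a member of $\cB$. Now select terms $x_i$ and integers $N=M_0<M_1<\cdots$ alternately, so that
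\begin{enumerate}
\item[(i)] $\pi_{M_{i-1}}(x_i)<\delta$, $\|x_i\|_\ell<\delta$ for $N<\ell\le M_{i-1}$, and $\|x_i\|_{>M_i}<\delta$;
\item[(ii)] $\|x_i\|_\tau<2\delta$ whenever $h(\tau)\le M_{i-1}$ and $a(\tau)\le\delta$;
\item[(iii)] $|B(x_i)|<\delta$ for all $B\in\cB$.
\end{enumerate}

Write $W_i=(M_{i-1},M_i]$. If $t$ is a segment or a branch, let $t^{(i)}$ be the sum of its terms with weights in $W_i$. Assume that $t$ has no weight $\le M_{i-1}$, or that the largest such weight exceeds $N$. Then (i) and Proposition \ref{P:basic}(d) give
\begin{equation}\label{E:window}
|t(x_i)-t^{(i)}(x_i)|<3\delta.
\end{equation}

Suppose that $(f_1,\ldots,f_b)$ is special, that the weights of $s=f_a+\cdots+f_b$ exceed $N$, and that $|s(x_i)|>\vp$ for four indices $i_1<i_2<i_3<i_4$. By (\ref{E:window}),
\begin{equation}\label{E:five}
|s^{(i)}(x_i)|>5\delta\quad\text{for }i=i_1,i_2,i_3,i_4.
\end{equation}
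In particular $s$ has a weight in each of the four sets $W_i$. Let $f_c$ be a term of $s$ with weight in $W_{i_3}$, and put $\tau=(f_1,\ldots,f_{c-1})$. Then $h(\tau)=w(f_c)$, so $N<h(\tau)\le M_{i_4-1}$. By (\ref{E:five}) we have $\|x_{i_4}\|_\tau>5\delta$, and (ii) forces $a(\tau)>\delta$. Thus $\tau$ is an initial part of some $B\in\cB$.

The $c$-th term of $B$ has weight $h(\tau)>M_{i_2}$, and $B$ shares with $s$ a term whose weight is in $W_{i_1}$. Therefore $B^{(i_2)}=s^{(i_2)}$, and (\ref{E:window}) applies to $t=B$ and $i=i_2$. With (iii) we obtain $|s^{(i_2)}(x_{i_2})|<4\delta$, contrary to (\ref{E:five}).
\end{proof}

\section{Upper estimates for sums of null sequences}\label{S:4}

We first treat the large weights.

\begin{pro}\label{P:high}
Let $m\in\N$. For every null sequence in $B_\X$ there are $M\in\N$ and a subsequence $(x_i)$ such that
\begin{equation}\label{E:high}
\Bigl\|\sum_{i\in S}x_i\Bigr\|_{>M}\le3\sqrt{\#S}\quad\text{whenever }\#S\le m.
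\end{equation}
\end{pro}

\begin{proof}
Put $\vp=1/(4m)$. We may assume that the limits $t_\ell=\lim_n\|x_n\|_\ell$ exist, and we choose $M$ with $\sum_{\ell>M}t_\ell^2<\vp^2$. Let $M_0=N_0=M$. For $i=1,2,\ldots$ we choose, in this order, a term $x_i$, an integer $M_i>\max\{N_{i-1},2^i\}$ and an integer $N_i\ge M_i$ such that
\begin{enumerate}
\item[(i)] $\pi_{N_{i-1}}(x_i)<\vp$ and $\sum_{M<\ell\le N_{i-1}}\|x_i\|_\ell^2<\vp^2$;
\item[(ii)] $\|x_i\|_{>M_i}<\vp$;
\item[(iii)] if the weights of a segment $s$ exceed $N_i$, then $|s(x_l)|>\vp/M_i$ for at most three indices $l>i$.
\end{enumerate}
To achieve (iii), apply Lemma \ref{L:segments} and take all later terms from the resulting subsequence.

Let $(s_k)$ be a separated family whose weights exceed $M$. Define $i(k)$ by requiring that the least weight of $s_k$ lie in $(M_{i(k)-1},M_{i(k)}]$. For each $p$ there are at most $M_p$ indices $k$ with $i(k)=p$. Write $s_k=s_k'+s_k''$, where $s_k'$ consists of the terms of weight at most $N_{i(k)}$. Put
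$$
b_{k,i}=\begin{cases}
s_k(x_i)&\text{if }i=i(k),\\
s_k''(x_i)&\text{if }i>i(k)\text{ and }|s_k''(x_i)|>\vp/M_{i(k)},\\
0&\text{otherwise.}
\end{cases}
$$
For each $k$ at most four of these numbers are non-zero, by (iii). For each $i$ we have $\sum_k|b_{k,i}|^2\le\|x_i\|^2\le1$. Consequently
\begin{equation}\label{E:b}
\sum_k\Bigl|\sum_{i\in S}b_{k,i}\Bigr|^2\le4\sum_k\sum_{i\in S}|b_{k,i}|^2\le4\,\#S.
\end{equation}

Fix $i$, and consider the $\ell_2$-norm of $(s_k(x_i)-b_{k,i})_k$. The indices $k$ with $i(k)>i$ contribute at most $\vp$, by (ii). If $i(k)<i$, the weights of $s_k'$ lie in $(M,N_{i-1}]$. So the corresponding numbers $s_k'(x_i)$ contribute at most $2\vp$, by (i) and Proposition \ref{P:basic}(d). There remain the numbers $s_k''(x_i)$ with $i(k)<i$ and modulus at most $\vp/M_{i(k)}$. They contribute at most
$$\Bigl(\sum_{p\ge1}M_p(\vp/M_p)^2\Bigr)^{1/2}\le\vp.$$
So this $\ell_2$-norm is at most $4\vp$. By (\ref{E:b}), the left side of (\ref{E:high}) is at most $2\sqrt{\#S}+4\vp\,\#S\le3\sqrt{\#S}$.
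\end{proof}

\begin{defn}\label{D:exact}
Let $C=80$ and $j\in\N$. A vector $v\in\X$ is {\em $j$-exact} if
\begin{gather*}
\|v\|\le C,\qquad \max\{\|v\|_0,\pi_j(v),\|v\|_{>j}\}\le C2^{-j},\\
\|v\|_\ell\le C2^{-\ell}\quad\text{for }1\le\ell<j.
\end{gather*}
\end{defn}

\begin{pro}\label{P:exact}
Let $j\in\N$. Every null sequence in $B_\X$ has a subsequence $(x_i)$ such that $L_j^{-1}\sum_{i\in S}x_i$ is $j$-exact whenever $\#S=n_j$.
\end{pro}

\begin{proof}
Put $m=n_j$. By Proposition \ref{P:high} we may assume (\ref{E:high}), with some $M>j$. Put $\delta=1/(mn_M)$. By Lemma \ref{L:cells} we may also assume that, for each cell $A$,
\begin{equation}\label{E:four}
\#\{i:|x_i(A)|>\delta\}\le4.
\end{equation}
Passing to a subsequence once more, we find $M=M_0<M_1<\cdots$ with
\begin{equation}\label{E:glide}
\pi_{M_{i-1}}(x_i)<1/m\quad\text{and}\quad\|x_i\|_{>M_i}<\delta.
\end{equation}
These properties pass to subsequences, so it suffices to consider $u=x_1+\cdots+x_m$. From (\ref{E:four}) and (\ref{E:glide}) we get
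\begin{equation}\label{E:easy}
\|u\|_0\le5\quad\text{and}\quad\pi_M(u)\le1.
\end{equation}
Put $\rho_\ell=(\sum_{i=1}^m\|x_i\|_\ell^2)^{1/2}$ and $m_\ell=\min\{m,n_\ell\}$. Note that $\sum_\ell\rho_\ell^2\le m$.

\medskip
\noindent{\bf Claim.} For $1\le\ell\le M$,
\begin{equation}\label{E:claim}
\|u\|_\ell\le\eta_\ell\bigl(\|u\|_{>\ell}+6m_\ell^{\alpha_\ell}\sqrt m\bigr)+\min\{4L_\ell,\,2m^{\alpha_\ell}\rho_\ell\}.
\end{equation}

Let $f=\theta_\ell(d)\sum_{k=1}^dg_k$ be a weighted functional of weight $\ell$. We will find sets $E_1,\ldots,E_m\subset\{1,\ldots,d\}$ with $\sum_i\#E_i\le4d$ for which the number
$$z=\theta_\ell(d)\sum_{i=1}^m\sum_{k\in E_i}g_k(x_i)$$
satisfies
\begin{equation}\label{E:rest}
|f(u)-z|\le\eta_\ell\bigl(\|u\|_{>\ell}+6m_\ell^{\alpha_\ell}\sqrt m\bigr).
\end{equation}
This will prove the Claim. Indeed, $|z|\le4d\theta_\ell(d)\le4L_\ell$. Moreover, Proposition \ref{P:basic}(e) and the inequalities of Cauchy--Schwarz and H\"older give
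$$|z|\le\Bigl(\sum_{i=1}^m(\#E_i/d)^{1-2\alpha_\ell}\Bigr)^{1/2}\rho_\ell\le2m^{\alpha_\ell}\rho_\ell.$$

If $f$ is of type I, let $E_i=\{k:|g_k(x_i)|>\delta\}$. By (\ref{E:four}) we have $\sum\#E_i\le4d$, and $|f(u)-z|\le\eta_\ell dm\delta\le\eta_\ell$.

Let $f$ be of type II. By Proposition \ref{P:basic}(f) and (\ref{E:easy}),
\begin{equation}\label{E:r1}
\sum_{w(g_k)\le M}|g_k(u)|\le1+\|u\|_{>\ell}.
\end{equation}
From now on we consider only the indices $k$ with $w(g_k)>M$. Say that $k$ and $i$ {\em meet} if $[w(g_k),h(g_k)]$ intersects $(M_{i-1},M_i]$. If they do not meet, then $h(g_k)\le M_{i-1}$ or $w(g_k)>M_i$. So (\ref{E:glide}) gives
\begin{equation}\label{E:r2}
\sum_{k,\,i\text{ not meeting}}|g_k(x_i)|\le\sum_{i=1}^m\bigl(\pi_{M_{i-1}}(x_i)+d\delta\bigr)\le2.
\end{equation}
If $i$ meets at least two indices $k$, let $E_i$ be the set of these. Otherwise let $E_i=\emptyset$. If $k$ meets $i<i'<i''$, then $(M_{i'-1},M_{i'}]\subset[w(g_k),h(g_k)]$, so that $i'$ meets only $k$. Hence each $k$ lies in at most two of the sets $E_i$, and $\sum\#E_i\le2d$.

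Finally, let $S_k$ be the set of $i\le m$ which meet $k$ and no other index. These sets are disjoint. Let $r\le\min\{d,m\}\le m_\ell$ be the number of non-empty ones. By (\ref{E:high}) and the monotonicity of $\theta_\ell$,
\begin{equation}\label{E:r3}
\theta_\ell(d)\sum_k\Bigl|g_k\Bigl(\sum_{i\in S_k}x_i\Bigr)\Bigr|\le3\theta_\ell(d)\sqrt{rm}\le3\eta_\ell r^{\alpha_\ell}\sqrt m.
\end{equation}
Every pair $(k,i)$ with $k\notin E_i$ is accounted for in exactly one of (\ref{E:r1}), (\ref{E:r2}) and (\ref{E:r3}). Since $\theta_\ell(d)\le\eta_\ell$, these estimates imply (\ref{E:rest}). The Claim is proved.

\medskip
For $j<\ell\le M$ we have $m^{\alpha_\ell}\le2$ by (\ref{E:par}), and so
$$\|u\|_\ell\le\eta_\ell\bigl(\|u\|_{>j}+12\sqrt m\bigr)+4\rho_\ell.$$
Cut each segment of a separated family at the weight $M$. Proposition \ref{P:basic}(a),(d), together with (\ref{E:high}) and (\ref{E:easy}), then gives
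\begin{align*}
\|u\|_{>j}&\le\pi_M(u)+\Bigl(\sum_{j<\ell\le M}\|u\|_\ell^2\Bigr)^{1/2}+\|u\|_{>M}\\
&\le1+\tfrac12\bigl(\|u\|_{>j}+12\sqrt m\bigr)+4\sqrt m+3\sqrt m.
\end{align*}
It follows that
\begin{equation}\label{E:above}
\|u\|_{>j}\le28\sqrt m.
\end{equation}

For $\ell\le j$ we have $\eta_\ell m_\ell^{\alpha_\ell}=G_\ell$ and $L_\ell\le G_\ell\sqrt m$. So (\ref{E:claim}) gives
\begin{equation}\label{E:below}
\|u\|_\ell\le\eta_\ell\|u\|+10G_\ell\sqrt m.
\end{equation}
Since $\sum_{\ell\le j}G_\ell\le2G_j$, Proposition \ref{P:basic}(c) now yields
$$\|u\|\le5+\tfrac12\|u\|+20L_j+28\sqrt m.$$
As $L_j=G_j\sqrt m\ge2^j\sqrt m$, we conclude that $\|u\|\le73L_j$.

Put $v=u/L_j$. By (\ref{E:easy}) and (\ref{E:above}), each of $\|v\|_0$, $\pi_j(v)$ and $\|v\|_{>j}$ is at most $28\cdot2^{-j}$. For $\ell<j$, (\ref{E:below}) and (\ref{E:par}) give $\|v\|_\ell\le73\eta_\ell+10\cdot2^{-j}\le C2^{-\ell}$. Thus $v$ is $j$-exact.
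\end{proof}

\begin{cor}\label{C:weak}
A sequence in $\X$ is null if and only if it is weakly null. The space $\X$ does not contain $\ell_1$. If $Y$ is a subspace of $\X$ and $R:Y\to\X$ is not compact, then there is a weakly null sequence $(x_n)$ in $B_Y$ with $\inf_n\|Rx_n\|>0$.
\end{cor}

\begin{proof}
Let $(x_n)$ be null and in $B_\X$. By Proposition \ref{P:exact}, each of its subsequences has, for every $j$, an average of norm at most $CL_j/n_j\le C\eta_j$. So $(x_n)$ is weakly null. The other two statements follow from Lemma \ref{L:diff}, applied to a sequence equivalent to the basis of $\ell_1$, and to a bounded sequence whose image under $R$ is separated.
\end{proof}

\section{Norming weakly null sequences by functionals of any weight}\label{S:5}

We call a sequence $(g_n)$ {\em escaping} if it consists of pairwise disjoint cells, or of bundles with $w(g_n)\to\infty$. By Proposition \ref{P:basic}(b), we then have $g_n(x)\to0$ for every $x\in\X$.

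\begin{pro}\label{P:escape}
A weakly null sequence in $\X$ which does not converge to $0$ in norm has a subsequence $(z_n)$ such that $\inf_n|g_n(z_n)|>0$ for some escaping sequence $(g_n)$.
\end{pro}

\begin{proof}
Denote the given sequence by $(z_n)$, and assume first that $\limsup\|z_n\|_0>0$. After passing to a subsequence, there are $c>0$ and cylinders $I_n$ with $|z_n(I_n)|>2c$. Their depths tend to infinity, since $(z_n)$ is weakly null. So we may assume that the sets $I_n$ converge to a point $\beta$, and that $|z_n(\{\beta\})|<c$ for all $n$.

If $\beta\notin I_n$, put $A_n=I_n$. Otherwise choose a cylinder $J_n$ with $\beta\in J_n\subsetneq I_n$ and $|z_n(J_n)|<c$, and put $A_n=I_n\setminus J_n$. Then $|z_n(A_n)|>c$. The cells $A_n$ are closed, miss $\beta$ and converge to $\beta$. Hence they have a pairwise disjoint subsequence, and we are done.

Next put $r_N=\limsup_n\|z_n\|_{>N}$. This decreases with $N$. If $\lim r_N>0$, we obtain an escaping sequence of bundles as required.

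It remains to exclude the case where $\|z_n\|_0\to0$ and $r_N\to0$. By Proposition \ref{P:basic}(f), for all $\ell,N\in\N$ and $z\in\X$,
$$\|z\|_\ell\le\eta_\ell\bigl(\|z\|+\pi_N(z)+n_\ell\|z\|_{>N}+n_\ell\|z\|_0\bigr).$$
Put $r=\limsup\|z_n\|$. Letting first $n$ and then $N$ tend to infinity, we get $\limsup_n\|z_n\|_\ell\le\eta_\ell r$. Proposition \ref{P:basic}(c) now gives $r\le r/2+r_N$ for all $N$. Thus $r=0$, a contradiction.
\end{proof}

\begin{lem}\label{L:pairs}
Let $(x_n)$ and $(y_n)$ be weakly null sequences in $B_\X$, and let $(g_n)$ be escaping, with $g_n(x_n)\to a$ and $g_n(y_n)\to b$. For each $j\in\N$ there are a weighted functional $f$ of weight $j$ and a finite set $S\subset\N$ such that the vectors
$$v=L_j^{-1}\sum_{n\in S}x_n\quad\text{and}\quad v'=L_j^{-1}\sum_{n\in S}y_n$$
are $j$-exact, $|f(v)-a|\le2^{-j}$ and $|f(v')-b|\le2^{-j}$. There are infinitely many possible choices of $f$.
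\end{lem}

\begin{proof}
Applying Proposition \ref{P:exact} twice, we may assume that $v$ and $v'$ are $j$-exact for every $S$ with $n_j$ elements. Choose the elements of $S$ one after another, each sufficiently large. Then $f=\theta_j(n_j)\sum_{n\in S}g_n$ is a weighted functional of weight $j$, and by (\ref{E:theta})
$$f(v)=\frac1{n_j}\sum_{n,p\in S}g_n(x_p).$$
The summands with $n=p$ can be made as close to $a$ as we wish. The others can be made as small as we wish, since $g_n(x_p)\to0$ whenever one index is fixed and the other tends to infinity. The same applies to $f(v')$. As $\min S$ can be arbitrarily large, infinitely many different $f$ arise.
\end{proof}

\begin{rem}
Let $(e_i)$ be the spreading model of a seminormalized weakly null sequence in $\X$. Proposition \ref{P:escape} and Lemma \ref{L:pairs}, applied to tails of the sequence, show that $L_j^{-1}\|\sum_{i=1}^{n_j}e_i\|$ is bounded and bounded away from $0$. Hence no such spreading model strongly dominates another in the sense of \cite[Section 2]{S}.
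\end{rem}

\begin{lem}\label{L:branch}
Let $B=(f_k)$ be a branch and let $v_k$ be $w(f_k)$-exact for each $k$. Then $\|v_k\|_0\to0$, $\pi_N(v_k)\to0$ for every $N$, and
$$B(v_k)-f_k(v_k)\to0,\qquad B'(v_k)\to0\ \text{ for every branch }B'\ne B.$$
\end{lem}

\begin{proof}
Put $j_k=w(f_k)$. The first two statements hold because $j_k\to\infty$. For $i<k$ we have $h(f_i)<j_k$, and for $i>k$ we have $w(f_i)>j_k$. Therefore
$$|B(v_k)-f_k(v_k)|\le\pi_{j_k}(v_k)+\|v_k\|_{>j_k}\le2C2^{-j_k}.$$

Let $B'=(f_i')$ be a different branch. If $w(f_i')=j_k$ and $i,k\ge2$, then the injectivity of $h$ gives $(f_1',\ldots,f_{i-1}')=(f_1,\ldots,f_{k-1})$. So for large $k$ no term of $B'$ has weight $j_k$. For large $k$ let $\ell_k$ be the largest weight in $B'$ below $j_k$. Then $\ell_k\to\infty$, and by Proposition \ref{P:basic}(d)
\begin{equation*}
|B'(v_k)|\le\pi_{j_k}(v_k)+\|v_k\|_{\ell_k}+\|v_k\|_{>j_k}\le3C2^{-\ell_k}.\qedhere
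\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{T:main} and its corollaries}\label{S:6}

\begin{proof}[Proof of Theorem \ref{T:main}]
(a) The $\fc$ vectors $\delta_\beta$ span a dense subspace of $\X$, and $\|\delta_\beta-\delta_\gamma\|\ge1$ for $\beta\ne\gamma$.

\medskip
(b) We may assume that $Y$ is infinite dimensional and that $\|T\|\le1$. Let $P$ be the set of all pairs of scalars
$$(a,b)=\lim_n\bigl(g_n(x_n),g_n(Tx_n)\bigr),$$
where $(x_n)$ is weakly null in $B_Y$ and $(g_n)$ is escaping. By Corollary \ref{C:weak}, applied to $R=\In$, and by Proposition \ref{P:escape}, some pair in $P$ has $a\ne0$.

We claim that $a'b=ab'$ for all $(a,b),(a',b')\in P$. Using Lemma \ref{L:pairs}, choose inductively weighted functionals $f_k$ and vectors $v_k\in Y$. The weight of $f_1$ is $1$, and the weight of $f_{k+1}$ is $h((f_1,\ldots,f_k))$. For odd $k$ we use sequences which give the pair $(a,b)$, and for even $k$ sequences which give $(a',b')$. In both cases we take $y_n=Tx_n$. Then $B=(f_k)$ is a branch, and $v_k$ and $Tv_k$ are both $w(f_k)$-exact. By Lemma \ref{L:branch},
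$$B(v_{2k-1})\to a,\quad B(Tv_{2k-1})\to b,\quad B(v_{2k})\to a',\quad B(Tv_{2k})\to b'.$$

Put $u_k=a'v_{2k-1}-av_{2k}$. This is a bounded sequence in $Y$ with $B(u_k)\to0$. All the other conditions of Definition \ref{D:null} follow from Lemma \ref{L:branch}. So $(u_k)$ is weakly null by Corollary \ref{C:weak}, and hence so is $(Tu_k)$. Therefore
$$a'b-ab'=\lim_kB(Tu_k)=0,$$
as claimed.

It follows that there is a scalar $\lambda$ with $b=\lambda a$ for all $(a,b)\in P$. Suppose that $T-\lambda\In$ is not compact. By Corollary \ref{C:weak} and Proposition \ref{P:escape} there are a weakly null sequence $(x_n)$ in $B_Y$ and an escaping sequence $(g_n)$ with $\inf_n|g_n(Tx_n-\lambda x_n)|>0$. A subsequence yields a pair $(a,b)\in P$ with $b\ne\lambda a$, which is a contradiction.

\medskip
(c) By Corollary \ref{C:weak}, $\X$ does not contain $\ell_1$. Let $Y$ be an infinite dimensional subspace. As above, there are a weakly null sequence $(x_n)$ in $B_Y$ and an escaping sequence $(g_n)$ with $g_n(x_n)\to a\ne0$. By Lemma \ref{L:pairs}, every special sequence can be extended by two different weighted functionals $f$, each accompanied by a $w(f)$-exact vector $v\in Y$ with $|f(v)-a|\le2^{-w(f)}$. Making both choices at every step, we obtain $\fc$ branches.

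Let $B\ne B'$ be two of them, and let $(v_k)$ be the vectors accompanying $B$. By Lemma \ref{L:branch} we have $(B-B')(v_k)\to a$. So the restrictions of $B$ and $B'$ to $Y$ have distance at least $|a|/C$, and $Y^*$ is not separable.
\end{proof}

For $\Gamma\subset\Delta$ let $\X_\Gamma$ be the closed span of $\{\delta_\beta:\beta\in\Gamma\}$. If $\Gamma$ is infinite, the density of $\X_\Gamma$ is the cardinality of $\Gamma$.

\begin{proof}[Proof of Corollary \ref{C:density}]
If $\kappa\le\fc$, take $\Gamma$ of cardinality $\kappa$. By Theorem \ref{T:main}(b), $\X_\Gamma$ is a counterexample to (A).

For the converse we recall the known argument (\cite{PY}, \cite{AT}). Let $X$ have density greater than $\fc$. Choose a separable infinite dimensional subspace $Y_1$, and a sequence $(\varphi_n)$ in $B_{X^*}$ which norms $Y_1$. Put $Y_2=\bigcap_n\ker\varphi_n$. Since $X/Y_2$ maps injectively into $\ell_\infty$, the space $Y_2$ is infinite dimensional. Moreover $\|y_1+y_2\|\ge\|y_1\|$ for $y_1\in Y_1$ and $y_2\in Y_2$. So $Y_1\oplus Y_2$ is closed, and its projection onto $Y_1$ is a non-trivial operator.
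\end{proof}

\begin{proof}[Proof of Corollary \ref{C:more}]
(a) Assume that $\Gamma\setminus\Gamma'$ contains a sequence $(\beta_n)$ of distinct points, and let $T:\X_\Gamma\to\X_{\Gamma'}$ be an operator. Write $T=\lambda\In+K$, with $K:\X_\Gamma\to\X$ compact. Since $\beta_n\notin\Gamma'$,
$$0=(T\delta_{\beta_n})(\{\beta_n\})=\lambda+(K\delta_{\beta_n})(\{\beta_n\}).$$
By Proposition \ref{P:basic}(b), $x(\{\beta_n\})\to0$ for each $x\in\X$, and hence uniformly on compact sets. So $\lambda=0$, and $T$ is compact.

Now identify $\Delta$, as a set, with $\Delta\times\N\times\{0,1\}$. For $\phi:\Delta\to\{0,1\}$ put $\Gamma_\phi=\{(t,n,\phi(t)):t\in\Delta,\,n\in\N\}$. These $2^{\fc}$ sets have cardinality $\fc$, and $\Gamma_\phi\setminus\Gamma_\psi$ is infinite whenever $\phi\ne\psi$.

(b) By Theorem \ref{T:main}(c), an infinite dimensional subspace of $\X$ contains a separable subspace with non-separable dual, so it is not an Asplund space. Every such space has an equivalent rough norm \cite[Theorem I.5.3]{DGZ}, and a rough norm is nowhere Fr\'echet differentiable.

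(c) In finite dimensions an eigenspace will do. Otherwise a non-scalar operator on the subspace is the sum of a scalar and a non-zero compact operator $K$, and so it commutes with $K$. By Lomonosov's theorem \cite{Lo} it has a non-trivial hyperinvariant subspace.
\end{proof}

\end{document}
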